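\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\re{\operatorname{Re}}\def\Aut{\operatorname{Aut}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Proper Holomorphic Images of\medskip\\ Reinhardt Domains in $\CC^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We describe all proper holomorphic maps from bounded Reinhardt domains in $\CC^n$ onto normal complex spaces. Every image is the quotient of a bounded Reinhardt domain by a finite group. We prove similar results for convex tube domains and for bounded homogeneous domains without disc factors.
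\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $D\subset\CC^n$ be a bounded Reinhardt domain and $f:D\to M$ a proper holomorphic map onto a normal complex space. Two kinds of such maps are easy to write down. The first consists of the quotient maps by finite groups of automorphisms. The second consists of maps between Reinhardt domains of the form
$$
z_j\mapsto \mathrm{const}\,z_1^{a_{j1}}\cdots z_n^{a_{jn}},\qquad a_{ji}\in\ZZ,\quad \det(a_{ji})\ne0,
$$
which, following \cite{IK}, we call {\it elementary}. We show that these two kinds, together with proper maps in one variable, account for every $f$. Nothing is assumed about the dimension, the regularity of $\partial D$, the pseudoconvexity of $D$, or the symmetries of $M$.

The model for results of this type is Rudin's theorem \cite{R}, which identifies the proper maps from the ball onto domains in $\CC^n$, $n\ge2$, with the quotient maps by finite reflection groups. It was extended to simply connected strongly pseudoconvex domains in \cite{BB}, to the irreducible classical domains in \cite{M}, and to pseudoellipsoids in \cite{GS}. Bedford and Dadok \cite{BD} obtained a factorization theorem for smoothly bounded strongly pseudoconvex Reinhardt domains that avoid the coordinate hyperplanes.

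For general bounded Reinhardt domains the published results known to us concern $n=2$. Isaev and Kruzhilin \cite{IK} found all proper maps for which $M$ is also a bounded Reinhardt domain in $\CC^2$, and Kruzhilin \cite{Kr2} took up the case of an arbitrary two-dimensional target manifold. The proof in \cite{IK} reduces the problem to Levi flat and spherical boundaries and then uses the list of spherical tube hypersurfaces.

Our argument needs no classification of boundaries. We write the multivalued map $f^{-1}\circ f$ in logarithmic coordinates and study the inverses of its Jacobi matrices. They extend across the boundary, where they satisfy a linear reality condition for every supporting hyperplane of the logarithmic diagram. As a result, $f^{-1}\circ f$ respects the decomposition of the diagram into indecomposable factors (Section \ref{prelim}). Reflection in the boundary tori shows that on a factor of dimension at least two the inverse Jacobi matrices are entire functions (Section \ref{higher}). One-dimensional factors are treated in Section \ref{onedim}. The finite group is constructed in Section \ref{group}, and Section \ref{homog} adapts the method to homogeneous domains.

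The use of the Bergman kernel to extend proper maps of Reinhardt domains is due to Bell \cite{Be} and Barrett \cite{Ba}. Vector fields tangent to the boundary were applied to proper self-maps of Reinhardt domains by Berteloot \cite{Bt}. The reflection in Segre varieties used in Section \ref{homog} goes back to Webster \cite{W}.

Below $\log D$ is the logarithmic diagram of $D$, $\Delta$ is the unit disc, and $T_W:=W+i\RR^n$. Intervals may be half-lines.

\begin{theorem}\label{main}\sl
Let $D\subset\CC^n$ be a bounded Reinhardt domain and $f$ a proper holomorphic map from $D$ onto a normal complex space $M$. Then $M$ can be identified with $E/\Gamma$, where $E\subset\CC^n$ is a bounded Reinhardt domain and $\Gamma\subset\Aut(E)$ is a finite group, in such a way that
$$
f\circ\varphi=\pi\circ h .
$$
Here $\pi:E\to E/\Gamma$ is the quotient map, $\varphi:D'\to D$ is a proper elementary map from a bounded Reinhardt domain $D'$, and $h:D'\to E$ is a proper holomorphic map for which one of the following holds:
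\smallskip

\noindent (i) The map $h$ is elementary.
\smallskip

\noindent (ii) With respect to a decomposition of $\RR^n$ into rational subspaces, the convex hull of $\log D$ is the product of $k\ge1$ intervals and a convex domain of dimension $n-k$, and
$$
h(z)=\bigl(h_1(z_1),\dots,h_k(z_k),h_0(z_{k+1},\dots,z_n)\bigr).
$$
The map $h_0$ is elementary. For $j\ge1$ the map $h_j:P_j\to Q_j$ is proper, and each of $P_j$, $Q_j$ is a disc, a punctured disc or an annulus.
\end{theorem}

Conversely, every quotient $E/\Gamma$ is a proper image of $E$. The groups $\Aut(E)$ are known explicitly (see \cite{Kr1}, \cite{Sh}), so all the maps in the theorem are explicit.

The map $\varphi$ cannot be omitted. Let $S_3$ act on the ball $B^2$ as a reflection group. The induced map from $B^2/S_2=\{|z_1|^2+|z_2|<1\}$ onto the manifold $B^2/S_3$ has prime degree and no non-trivial deck transformations. Since proper elementary maps are themselves quotient maps, it is not an elementary map followed by a quotient map.

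The same method gives two further theorems.

\begin{theorem}\label{tube}\sl
Let $\Omega\subset\RR^n$ be a convex domain containing no lines. Write it as the product of $k\ge0$ intervals and a domain $\Omega_0$ from which no further interval splits off, and identify $D:=T_\Omega$ with $\Delta^k\times T_{\Omega_0}$. Then every proper holomorphic map from $D$ onto a normal complex space has the form $\pi\circ(B_1\times\dots\times B_k\times\mathrm{id})$, where the $B_j$ are finite Blaschke products and $\pi$ is the quotient map by a finite subgroup of $\Aut(D)$. If $k=0$, then every proper holomorphic map from $D$ onto a tube over a convex domain in $\RR^n$ containing no lines is biholomorphic.
\end{theorem}

\begin{theorem}\label{hom}\sl
Let $D$ be a bounded homogeneous domain that does not have $\Delta$ as a direct factor. Then every proper holomorphic map from $D$ onto a normal complex space is the quotient map by a finite subgroup of $\Aut(D)$. Every proper holomorphic map from a bounded homogeneous domain onto $D$ is biholomorphic.
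\end{theorem}

The last assertions of these theorems extend Alexander's theorem \cite{A} on the ball. For symmetric domains and for non-degenerate Siegel domains see \cite{BJ}, \cite{T} and the references there.

Theorem \ref{main} takes a particularly simple form in the following two cases, which generalize the settings of \cite{R} and \cite{BD}, respectively.

\begin{corollary}\label{cor1}\sl
If $0\in D$ in Theorem \ref{main}, then one can arrange that $0\in E$, and $\Gamma$ is then conjugate in $\Aut(E)$ to a linear group. If in addition $M$ is a manifold, then $M$ is biholomorphic to the bounded domain $\theta(E)\subset\CC^n$, where $\theta=(\theta_1,\dots,\theta_n)$ are the basic invariants of a finite complex reflection group preserving $E$.
\end{corollary}

\begin{corollary}\label{cor2}\sl
Suppose that $D$ in Theorem \ref{main} avoids the coordinate hyperplanes and that no interval splits off from the convex hull of $\log D$. Then $f\circ\exp:T_{\log D}\to M$ is the quotient map by a group of affine transformations in which the translations by $2\pi i\ZZ^n$ form a subgroup of finite index.
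\end{corollary}

\section{Preliminaries}\label{prelim}

We write vectors as columns and linear forms as rows. The field of meromorphic functions on $T_W$ is denoted by $\mathcal M(W)$. A {\it correspondence} between domains $D,\tilde D\subset\CC^n$ is an irreducible $n$-dimensional analytic set $R\subset D\times\tilde D$ whose two projections are proper. These projections are finite branched coverings.

In Sections \ref{prelim}--\ref{onedim} we fix a correspondence $R$ in one of two settings.
\begin{itemize}
\item $D$ and $\tilde D$ are bounded pseudoconvex Reinhardt domains with logarithmic diagrams $\Omega$ and $\tilde\Omega$. We put $\Pi(\zeta):=(e^{\zeta_1},\dots,e^{\zeta_n})$ and $\Lambda:=2\pi i\ZZ^n$.
\item $D=T_\Omega$ and $\tilde D=T_{\tilde\Omega}$ have convex bases containing no lines. We put $\Pi:=\mathrm{id}$ and $\Lambda:=\{0\}$.
\end{itemize}
In both settings $\Omega$ and $\tilde\Omega$ are convex and contain no lines. A {\it branch} of $R$ is a biholomorphic germ $F$ from $T_\Omega$ to $T_{\tilde\Omega}$ with $(\Pi(\zeta),\Pi(F(\zeta)))\in R$. At a generic point there are finitely many branches modulo $\Lambda$. Any two branches are related by analytic continuation and by translations from $\Lambda$ in the source and the target. We write $F'$ for the Jacobi matrix.

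Let $Y^1,\dots,Y^d$ be distinct germs of holomorphic $n\times n$ matrices at a point of $T_W$. We say that they are {\it algebroid over} $W$ if the polynomial
\begin{equation}\label{chi}
\chi(\zeta;\tau,\nu,b):=\prod_{l=1}^d\bigl(\tau-\nu Y^l(\zeta)b\bigr)
\end{equation}
in the scalar $\tau$, the row $\nu$ and the column $b$ has coefficients in $\mathcal M(W)$. This has two consequences.

First, the $Y^l$ continue analytically along all paths in the complement of a complex hypersurface $A\subset T_W$. To see this, choose $\nu_0,b_0$ so that the germs $\nu_0Y^lb_0$ are distinct. Let $A$ consist of the poles of the coefficients of $\chi$ and the zeroes of the discriminant of $\chi(\zeta;\cdot,\nu_0,b_0)$. Along a path outside $A$ the roots continue as holomorphic functions of $(\zeta,\nu,b)$, with $(\nu,b)$ near $(\nu_0,b_0)$, and they remain bilinear in $(\nu,b)$.

Second, the entries of the $Y^l$ are algebraic over $\mathcal M(W)$, and the Galois group permutes the factors in (\ref{chi}). Hence, if the $Y^l$ are invertible, their inverses are also algebroid over $W$.

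\begin{proposition}\label{ext}\sl
The distinct Jacobi matrices of the branches of $R$ at a generic point are algebroid over the $\varepsilon$-neighborhood $W$ of $\Omega$, for some $\varepsilon>0$.
\end{proposition}

\pf In the coordinates $\zeta$, the Bergman kernel of $D$, regarded as a kernel for holomorphic $n$-forms, equals $\kappa(\zeta+\bar\omega)$, where
$$
\kappa(\zeta)=\int e^{\xi\zeta}\,d\mu(\xi)
$$
converges absolutely on $T_{2\Omega}$. For a Reinhardt domain this is the expansion in monomials: $\mu$ is a positive measure on $\ZZ^n$ that charges every row with positive entries. For a tube it follows from the Paley--Wiener theorem: $\mu$ has density $\bigl((2\pi)^n\int_\Omega e^{2\xi x}dx\bigr)^{-1}$, which is positive on an open cone. Define $\tilde\kappa$ and $\tilde\mu$ in the same way for $\tilde D$.

Let $p,q$ be the projections of $R$. The operators $p_*q^*$ and $q_*p^*$ on square integrable holomorphic $n$-forms are bounded and adjoint to each other. This gives the transformation rule (cf. \cite{Be}, \cite{BB})
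\begin{equation}\label{bell}
\sum_F\det F'(\zeta)\,\tilde\kappa\bigl(F(\zeta)+\bar\omega\bigr)=
\sum_G\kappa\bigl(\zeta+\overline{G(\omega)}\bigr)\,\overline{\det G'(\omega)},
\end{equation}
where $F$ and $G$ run over the branches modulo $\Lambda$ of $R$ and of its inverse. Let $\omega$ vary in a small ball $U$ near whose closure all the $G$ are holomorphic. Their real parts stay in a compact subset of $\Omega$. Therefore, for small $\varepsilon$, the right-hand side $u(\zeta,\omega)$ of (\ref{bell}) is holomorphic in $\zeta\in T_W$. We shall recover the Jacobi matrices from a differential equation for $u$.

Let $J^1,\dots,J^d$ be the distinct germs $F'$. Fix a column $b$ for which the $J^lb$ are distinct, and let $\partial$ be the derivative in $\zeta$ along $b$. If $F'=J^l$, then
$$
\partial^s\bigl(e^{\xi F}\det F'\bigr)=c_{sl}(\zeta,\xi)\,e^{\xi F},
$$
where $c_{sl}$ depends only on $J^l$. It is a polynomial in $\xi$ of degree at most $s$, and its part of degree $s$ is $(\xi J^lb)^s\det J^l$.

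Put $\delta:=d(d+1)/2$. Consider tuples of polynomials $a_0(\xi),\dots,a_d(\xi)$ with $\deg a_s\le\delta-s$, and let $a_s^*$ be the part of $a_s$ of degree $\delta-s$. For a fixed generic $\zeta$ near the base point, the system
\begin{equation}\label{sys1}
\sum_{s=0}^d a_s(\partial/\partial\bar\omega)\,\partial^su(\zeta,\omega)=0,\qquad\omega\in U,
\end{equation}
is equivalent to
\begin{equation}\label{sys2}
\sum_{s=0}^d a_s(\xi)\,c_{sl}(\zeta,\xi)\equiv0,\qquad l=1,\dots,d.
\end{equation}
Indeed, by the uniqueness theorem for the Fourier transform, (\ref{sys1}) says that a linear combination of the exponentials $e^{\xi F(\zeta)}$, with the polynomials in (\ref{sys2}) as coefficients, vanishes on the support of $\tilde\mu$. The points $F(\zeta)$ are distinct modulo $\Lambda$, so this happens only if all the coefficients vanish.

The signed maximal minors of $(c_{sl})$ solve (\ref{sys2}) and satisfy the degree bounds. For this solution $a_d^*$ is a non-zero multiple of the Vandermonde determinant of the $\xi J^lb$, so $a_d^*\ne0$. On the other hand, (\ref{sys1}) is a linear system in finitely many unknowns, and its coefficients are holomorphic on $T_W$. At a generic point its solution space is spanned by the values of its solutions over $\mathcal M(W)$. Hence it has a solution over $\mathcal M(W)$ with $a_d^*\not\equiv0$. The terms of degree $\delta$ in (\ref{sys2}) now give
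$$
\prod_{l=1}^d(\tau-\xi J^lb)=\sum_{s=0}^d\frac{a_s^*(\zeta,\xi)}{a_d^*(\zeta,\xi)}\,\tau^s .
$$
Thus the left-hand side lies in $\mathcal M(W)[\tau]$ for generic $b$ and $\xi$. It is a polynomial in $b$ and $\xi$, and interpolation finishes the proof.\qed

From now on $Y^l:=(J^l)^{-1}$, the polynomial $\chi$ is formed from these matrices, and $A$ is a hypersurface outside which both the $J^l$ and the $Y^l$ continue. A {\it normal} at $x\in\partial\Omega$ is a real row $\nu\ne0$ with $\nu(y-x)\le0$ for all $y\in\Omega$. The plane $x+i\RR^n$ is a uniqueness set for holomorphic functions, so $A$ meets it in a nowhere dense subset.

\begin{lemma}\label{bdry}\sl
Let $x\in\partial\Omega$ and $\zeta\in(x+i\RR^n)\setminus A$, and let $Y$ be a continuation of some $Y^l$ to $\zeta$. Then $Y=(F')^{-1}$, where $F$ is a biholomorphic germ at $\zeta$ that takes the germ of $T_\Omega$ onto the germ of $T_{\tilde\Omega}$ at a boundary point. The map $\nu\mapsto\nu Y(\zeta)$ is a bijection from the normals at $x$ onto the normals at $\re F(\zeta)$. In particular, $\nu Y(\zeta)$ is real for every normal $\nu$ at $x$.
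\end{lemma}

\pf Let $B$ be a small ball centered at $\zeta$. Near a generic point of $B\cap T_\Omega$ we have $Y^{-1}=F'$ for a branch $F$. By integration $F$ extends to $B$, and we may assume that it is injective there. The set $R$ is closed and analytic in $D\times\CC^n$, and $B\cap T_\Omega$ is connected. Hence $(\Pi,\Pi\circ F)$ maps $B\cap T_\Omega$ into $R$. It follows that $F(B\cap T_\Omega)\subset T_{\tilde\Omega}$ and, by properness, $F(B\cap\partial T_\Omega)\subset\partial T_{\tilde\Omega}$.

If $\tilde B\subset F(B)$ is a ball centered at $F(\zeta)$, then $F(B\cap T_\Omega)\cap\tilde B$ is non-empty, open and closed in the convex set $\tilde B\cap T_{\tilde\Omega}$. This proves the first assertion.

The normals at $x$ are exactly the non-zero differentials at $\zeta$ of holomorphic germs whose real parts have a local maximum on $\overline{T_\Omega}$ at $\zeta$. This description is invariant under $F$.\qed

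A point of $\partial\Omega$ is {\it regular} if its normal is unique up to a positive factor. Let $\mathcal N$ be the set of normals at regular points. The corresponding half-spaces intersect in $\overline\Omega$. Since $\Omega$ contains no lines, $\mathcal N$ spans $(\RR^n)^*$. It also follows that $\Omega$ is a product with respect to a decomposition $\RR^n=V_1\oplus\dots\oplus V_r$ if and only if
$$
\mathcal N\subset K_1\cup\dots\cup K_r,
$$
where $(\RR^n)^*=K_1\oplus\dots\oplus K_r$ is the dual decomposition. For two such decompositions of $(\RR^n)^*$, the pairwise intersections of their summands give a third one. There is therefore a unique finest decomposition. We reserve the notation $V_j$, $K_j$ for it and call the $V_j$ the {\it factors} of $\Omega$. The component of $\zeta$ in $V_j\otimes\CC$ is from now on denoted by $\zeta_j$.

\begin{proposition}\label{split}\sl
The factors $\tilde V_j$ of $\tilde\Omega$ can be numbered so that every branch of $R$ has the form $F(\zeta)=(F_1(\zeta_1),\dots,F_r(\zeta_r))$, where $F_j$ is a biholomorphic germ from $V_j\otimes\CC$ to $\tilde V_j\otimes\CC$.
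\end{proposition}

\pf Let $L_j$ be the space of real rows $\nu$ such that $\nu(F')^{-1}$ takes values in $\tilde K_j\otimes\CC$ for all branches $F$. Let $\nu$ be a normal at a regular point $x$. By Lemma \ref{bdry}, $\nu Y(\zeta)$ is a normal at a regular point of $\partial\tilde\Omega$ for all $\zeta$ in an open subset of $x+i\RR^n$. So it lies in $\bigcup\tilde K_j$. The identity theorem and the irreducibility of $R$ show that $\nu\in L_j$ for some $j$. Thus $\mathcal N\subset\bigcup L_j$.

Since $F'$ is invertible, the $L_j$ are independent and $\dim L_j\le\dim\tilde K_j$. They span $(\RR^n)^*$, so all these inequalities are equalities. Hence $\Omega$ has at least as many factors as $\tilde\Omega$. By symmetry the numbers are equal, and $L_j=K_j$ after renumbering. Therefore $\tilde\nu F'\in K_j\otimes\CC$ for all $\tilde\nu\in\tilde K_j$, which is the assertion.\qed

The component $F_j$ behaves very differently for $\dim V_j\ge2$ and for $\dim V_j=1$. The next two sections deal with these two cases.

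\section{Higher-Dimensional Case}\label{higher}

By Lemma \ref{bdry}, if $\nu$ is a normal at $x$ and $\tau,b$ are real, then $\chi$ is real on $x+i\RR^n$. Hence
\begin{equation}\label{refl}
\chi(\zeta;\tau,\nu,b)=\overline{\chi(2x-\bar\zeta;\tau,\nu,b)} .
\end{equation}
We use this identity twice: to continue the $Y^l$ to all of $\CC^n$, and then to locate their singularities.

\begin{proposition}\label{global}\sl
The matrices $Y^l$ are algebroid over $\RR^n$.
\end{proposition}

\pf A meromorphic function on a domain in $\CC^n$ extends to the envelope of holomorphy \cite{KS}. By Bochner's theorem, a meromorphic function on a connected tube thus extends to its convex hull. Consequently there is a greatest convex domain $W\supset\overline\Omega$ over which the $Y^l$ are algebroid.

Let $\eta(\nu):=\sup_{x\in\Omega}\nu x$, and let $C$ be the interior of the cone on which $\eta$ is finite. The set $C$ is non-empty because $\Omega$ contains no lines. Every non-zero $\nu\in C$ is a normal at some point $x(\nu)$. If the convex function $\eta$ is differentiable at $\nu_0\in C$, then $x(\nu)\to x_0:=\nabla\eta(\nu_0)$ as $\nu\to\nu_0$.

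We claim that $W$ is symmetric about each such $x_0$. Choose finitely many $\nu_i$ close to $\nu_0$ so that a polynomial of degree at most $d$ is determined by its values at the $\nu_i$. By (\ref{refl}), $\chi(\cdot\,;\tau,\nu_i,b)$ extends to the tube over $W\cup(2x(\nu_i)-W)$. Hence all coefficients of $\chi$ extend to the tube over $W\cup W_1$, where
$$
W_1:=\bigcap_i\bigl(2x(\nu_i)-W\bigr).
$$
The convex domains $W$ and $W_1$ both contain $x_0$, so $W_1\subset W$ by maximality. Letting the $\nu_i$ tend to $\nu_0$, we obtain $2x_0-W\subset W$, as claimed.

Suppose that $W\ne\RR^n$. Then some linear form $\lambda\ne0$ is bounded above on $W$. By symmetry $\lambda(W)$ is a bounded interval, and its midpoint $c$ equals $\lambda\nabla\eta(\nu_0)$ for almost all $\nu_0\in C$. Since $\lambda$ is bounded on $\Omega$, we have $C+\RR\lambda=C$. As $\eta$ is locally Lipschitz on $C$, it follows that $\eta(\nu+t\lambda)=\eta(\nu)+ct$ for $\nu\in C$ and $t\in\RR$. For $x\in\Omega$ this gives $\nu x+t\lambda x\le\eta(\nu)+ct$ for all real $t$. Thus $\lambda\equiv c$ on the open set $\Omega$, which is impossible.\qed

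The next lemma concerns an arbitrary convex domain $\Omega$ containing no lines.

\begin{lemma}\label{convex}\sl
Let $K$ be a proper subspace of $(\RR^n)^*$ and $\Sigma$ a proper closed subgroup of $\RR^n$. Assume that the points of $\partial\Omega$ having a normal outside $K$ lie in countably many cosets of $\Sigma$. Then the identity component of $\Sigma$ is a hyperplane $\ker\alpha$, the line $\RR\alpha$ is one of the $K_j$, and $K$ is the sum of the other $K_j$.
\end{lemma}

\pf The identity component $V$ of $\Sigma$ is a proper subspace and has countable index in $\Sigma$. Since $\mathcal N$ spans $(\RR^n)^*$, there are regular points $x$ with a normal $\nu\notin K$. Take any such point. All unit normals at nearby points are close to $\nu/|\nu|$. So a small connected neighborhood of $x$ in $\partial\Omega$ lies in countably many cosets of $V$, and hence in $x+V$. This neighborhood has dimension $n-1$. Therefore $V$ is a hyperplane $\ker\alpha$ and $\nu\in\RR\alpha$. We have shown that $\alpha\notin K$ and $\mathcal N\subset K\cup\RR\alpha$. The finest decomposition thus refines $K\oplus\RR\alpha=(\RR^n)^*$.\qed

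\begin{proposition}\label{entire}\sl
If $\dim V_j\ge2$, then for every branch $F$ the matrix $(F_j')^{-1}$ extends to an entire function on $V_j\otimes\CC$.
\end{proposition}

\pf By Proposition \ref{global} we may regard $A$ as a hypersurface in $\CC^n$. Let $S$ be one of its countably many irreducible components. Let $K$ be the space of real rows $\nu$ for which all continuations of the $\nu Y^l$ extend holomorphically across those points of $S$ where $A$ is smooth. These points form a connected manifold, so the condition holds at all of them once it holds at one.

Suppose that $K\ne(\RR^n)^*$, and let $\nu\notin K$ be a normal at $x$. Then there is no point of $S$ near which $\chi(\zeta;\tau,\nu,b)$ is a product of factors $\tau-y(\zeta)b$ with holomorphic rows $y$. By (\ref{refl}) the same is true of the hypersurface $2x-\overline S$, which is therefore a component of $A$.

Let $\Sigma$ be the group of real translations preserving $S$. It is closed. It is also proper, since a complex hypersurface invariant under a real subspace is invariant under its complexification. Two points $x$ that give the same component $2x-\overline S$ differ by an element of $\frac12\Sigma$. Lemma \ref{convex} now shows that $K$ contains every $K_j$ of dimension at least two.

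Thus $K_j\subset K$ for every $S$. For $\nu\in K_j$ the row $\nu(F')^{-1}$ therefore continues along every path that avoids the singular set of $A$. That set has codimension at least two, so the continuation is single-valued and extends to $\CC^n$.\qed

\section{One-Dimensional Case}\label{onedim}

Blaschke products show that Proposition \ref{entire} fails for one-dimensional factors. For Reinhardt domains we need to know that a factor on which it can fail is split off rationally.

\begin{proposition}\label{rational}\sl
Let $D$, $\tilde D$ be Reinhardt domains. If $\dim V_1=1$ and $F_1$ is not affine, then each of $V_1$ and $K_1$ is spanned by an integer vector.
\end{proposition}

\pf Let $\alpha$ span $K_1$ and $\tilde\alpha$ span $\tilde K_1$. Write $\tilde\alpha F(\zeta)=\psi_F(t)$, where $t=\alpha\zeta$. The coefficients of $\prod_F(\tau-\psi_F')$, the product being over the branches modulo $\Lambda$, are $\Lambda$-periodic meromorphic functions on $T_\Omega$. They depend only on $t$ and are not all constant. Hence $\alpha(\ZZ^n)$ is discrete, and we may take $\alpha$ to be a primitive integer row. We choose its sign so that $\alpha(\Omega)$ is bounded above. The same applies to $\tilde\alpha$.

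Let $P$ be the domain $\{a:\log|a|\in\alpha(\Omega)\}$, with the origin added if it is a punctured disc, and define $\tilde P$ in the same way. The coefficients of $\prod_F(b-e^{\psi_F})$ are bounded holomorphic functions of $a=e^t$, so they extend to $P$. The zero set of this polynomial is proper over $P$, and by the maximum principle it lies in $P\times\tilde P$. The inverse correspondence gives a curve in $P\times\tilde P$ that is proper over $\tilde P$. The two curves share the irreducible component containing the germ $(e^t,e^{\psi_F(t)})$. Its normalization is a Riemann surface $S$ with proper maps $a:S\to P$ and $b:S\to\tilde P$.

Suppose that $\tilde V_1$ is irrational, and choose $v\in\tilde V_1$ with $\tilde\alpha v=1$. Let $\gamma$ be a loop in $\{ab\ne0\}\subset S$ with $\int_\gamma da/a=0$. We may assume that it starts at the point given by our germ and avoids the critical points of $a$ and $b$. Then $t=\log a$ describes a closed path. Continuing $F$ along this path, with the other variables fixed, we obtain the branch $F+cv$, where $c=\int_\gamma db/b$. Hence $F+mcv$ is a branch for every $m\in\ZZ$. There are finitely many branches modulo $\Lambda$, so $c=0$.

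It follows that the periods of $db/b$ are $r$ times those of $da/a$ for some $r\in\QQ$. The function $g:=\log b-r\log a$ is therefore single-valued. It is holomorphic on $S$, because $dg$ has at most simple poles and has no residues. It is non-constant, because $\psi_F$ is not affine.

By properness, $\re g$ has only finitely many limit values at infinity in $S$. Some non-empty level set of $\re g$ is thus compact. The function $\operatorname{Im}g$ attains a maximum on it, which contradicts the openness of $g$. So $\tilde V_1$ is rational, and by symmetry $V_1$ is rational too.\qed

\section{Construction of the Finite Group}\label{group}

We begin with the Galois closure of a proper map $f$ of degree $d$ from a domain $D$ onto a normal space $M$. Take the closure in $D^d$ of the set of $d$-tuples of distinct points with the same image. Let $\overline Z$ be one of its irreducible components, $Z$ the normalization of $\overline Z$, and $G$ the group of permutations of the $d$ points that preserve $\overline Z$. Then $M=Z/G$, and the first projection $p:Z\to D$ is the quotient map by its deck group $H\subset G$. The sets $(p,p\circ g)(Z)$, $g\in G$, are correspondences from $D$ to itself. Their union is $\{f(z)=f(z')\}$.

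We also recall a classical fact. Let $P$ be a disc, a punctured disc or an annulus, and let $P\to Q$ be a proper holomorphic map onto a Riemann surface. Then $Q$ carries a non-constant bounded holomorphic function, and its fundamental group is free and has a cyclic subgroup of finite index. So $Q$ is again of one of these three types, and it is a disc if $P$ is. If $Q$ has two ends, the map is a monomial in the standard coordinates.
\medskip

\noindent{\bf Proof of Theorem \ref{main}.} {\it Step 1. Passing to the envelope.}
The envelope of holomorphy $\hat D$ is a bounded pseudoconvex Reinhardt domain, and $\Omega:=\log\hat D$ is the convex hull of $\log D$. The map $z\mapsto f^{-1}(f(z))$, with multiplicities, is holomorphic from $D$ to the symmetric power $\mathrm{Sym}^d\hat D$. This Stein space embeds as a closed analytic set in some $\CC^N$, so the map extends to $\Phi:\hat D\to\mathrm{Sym}^d\hat D$.

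By the identity theorem $z$ is always one of the points of $\Phi(z)$. Hence $\Phi$ is proper and finite, and $\Phi^{-1}(\mathrm{Sym}^dD)=D$. Let $\hat M$ be the normalization of $\Phi(\hat D)$ and $\hat f:\hat D\to\hat M$ the lift of $\Phi$. The natural map $M\to\Phi(D)$ is finite and bijective. So $M$ is an open subset of $\hat M$, the proper map $\hat f$ extends $f$, and $\hat f^{-1}(M)=D$.
\smallskip

{\it Step 2. Changing the lattice.}
Suppose that $\hat D$ meets $\{z_i=0\}$ exactly for $i\le s$, and let $\sigma$ be the cone spanned by the basis vectors $e_1,\dots,e_s$. Then $\Omega-\sigma=\Omega$, and $\hat D$ is the interior of the closure of $\Pi(T_\Omega)$ in $\CC^s\times(\CC^*)^{n-s}$ (see \cite{JP}).

For a lattice $L\subset\QQ^n$ of rank $n$, consider the affine toric variety defined by $\sigma$ and $L$ (see \cite{F}). Its open orbit is $\CC^n/2\pi iL$. Let $X(L)$ be the interior of the closure of $T_\Omega/2\pi iL$ in this variety. Let $L_\sigma$ be the subgroup generated by the primitive vectors of $L$ on the edges of $\sigma$. We have $X(\ZZ^n)=\hat D$, and the following properties hold.
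\begin{enumerate}
\item[(a)] For $L'\subset L$ the natural map $X(L')\to X(L)$ is the quotient map by $L/L'$.
\item[(b)] The regular part of $X(L)$ has fundamental group $L/L_\sigma$, since the generators of $L_\sigma$ are the meridians of the toric divisors.
\item[(c)] If $L/L_\sigma$ is torsion-free, then $X(L)$ is a bounded Reinhardt domain in suitable monomial coordinates.
\end{enumerate}
For (c), note that the toric variety is then $\CC^s\times(\CC^*)^{n-s}$. By (a), $X(L)$ is a pseudoconvex Reinhardt domain containing no entire curves, and by \cite{Z} every such domain is taken onto a bounded one by an elementary biholomorphism. In these coordinates the maps in (a) are elementary.

The recession cone of $\Omega$ lies in the negative orthant and is the sum of the recession cones of the factors. Hence each $e_i$ with $i\le s$ lies in a single factor. So if $\Omega$ is a product with respect to rational subspaces and $L$ splits accordingly, then $X(L)$ is a product as well. We use the same notation, and properties (a)--(c), for its factors.

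Let $\mathcal G$ be the set of biholomorphic germs $F$ of $T_\Omega$ with $\hat f\circ\Pi\circ F=\hat f\circ\Pi$. It is closed under composition and inversion, and it consists of the branches of finitely many correspondences. By Proposition \ref{split}, each $F\in\mathcal G$ is a product map up to a permutation of the factors.

Call a one-dimensional factor {\it exceptional} if some $F\in\mathcal G$ is not affine on it. Suppose that $F$ is not affine on $V_j$ and that $\tilde F\in\mathcal G$, defined at the same generic point, takes $V_j$ to $V_i$. Then $\tilde F^{-1}$ or $F\circ\tilde F^{-1}$ is not affine on $V_i$. Thus $\mathcal G$ permutes the exceptional factors.

Denote them by $V_1,\dots,V_k$, and let $V_0$ be the sum of all the other factors. By Proposition \ref{rational} the subspaces $V_0,\dots,V_k$ are rational. Write $F_0$ for the component of $F$ on $V_0\otimes\CC$. By Proposition \ref{entire} the matrices $(F_0')^{-1}$, $F\in\mathcal G$, are entire. There are finitely many of them, and the translations by $2\pi i(\ZZ^n\cap V_0)$ permute them. Hence there is an integer $m\ge1$ such that, with $L_j:=m(\ZZ^n\cap V_j)$, they are all $2\pi iL_0$-periodic. Put
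$$
D_1:=X(L_0\oplus\dots\oplus L_k)=P_1\times\dots\times P_k\times X(L_0).
$$
Each $P_j$ is a disc, a punctured disc or an annulus, and (c) applies to $X(L_0)$. Let $f_1:D_1\to\hat M$ be the map induced by $\hat f$. In logarithmic coordinates the germs preserving $f_1$ are again the elements of $\mathcal G$.
\smallskip

{\it Step 3. A normal subgroup.}
Let $Z$, $G$, $H$, $p$ be the Galois closure of $f_1$. Near a generic point, $\overline Z\subset D_1^d$ is parametrized by $d$ elements of $\mathcal G$. Each of the $d(k+1)$ factors of $D_1^d$ then depends on only one of $\zeta_0,\dots,\zeta_k$. This divides the factors into $k+1$ groups, and the grouping is preserved by $G$.

Given two points of $\overline Z$, replace the $j$th group of coordinates of the first by that of the second. The result lies in $\overline Z$ for an open set of pairs. Since $\overline Z\times\overline Z$ is irreducible, it does so for all pairs. Therefore
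$$
Z=Z_1\times\dots\times Z_k\times Z_0,\qquad p=p_1\times\dots\times p_k\times p_0,
$$
and $G$ acts by product maps up to a permutation of $Z_1,\dots,Z_k$. The group $H$ is the product of the deck groups $H_j$ of the $p_j$.

For $j\ge1$ let $N_j$ consist of the elements of $G$ that act on $Z_j$ alone. Then $H_j\subset N_j$. Consider the vector-valued meromorphic form $\vartheta:=p_0^*d\zeta_0$. Let $N_0$ consist of the elements of $G$ that act on $Z_0$ alone and fix all the forms $g^*\vartheta$, $g\in G$. The group $N:=N_0\times\dots\times N_k$ is normal in $G$.

The essential point is that $H_0\subset N_0$. Indeed, $g^*\vartheta=p_0^*\bigl(F_0'(\zeta_0)d\zeta_0\bigr)$ for some $F\in\mathcal G$. By Step 2, $F_0'$ is a single-valued meromorphic function on the part of $X(L_0)$ in the open orbit. So $g^*\vartheta$ is $H_0$-invariant.

Every $g\in N_0$ fixes $\vartheta$. Hence $p_0\circ g=\lambda(g)\cdot p_0$, where $\lambda$ is a homomorphism from $N_0$ to the torus $(V_0\otimes\CC)/2\pi iL_0$ with kernel $H_0$. Its image is finite, so it equals $2\pi iL'/2\pi iL_0$ for a lattice $L'\supset L_0$. Consequently
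\begin{equation}\label{ZN}
Z/N=Q_1\times\dots\times Q_k\times X(L'),\qquad Q_j:=Z_j/N_j .
\end{equation}
The map $D_1=Z/H\to Z/N$ is the product of proper maps $h_j:P_j\to Q_j$ and the natural map $X(L_0)\to X(L')$. Moreover $\hat M=(Z/N)/(G/N)$. We realize each $Q_j$ as a disc, a punctured disc or an annulus centered at $0$, with $h_j(0)=0$ whenever $P_j$ is a disc.
\smallskip

{\it Step 4. Removing the toric singularities.}
Let $c$ be the order of the torsion subgroup of $L'/L'_\sigma$, and put $L'':=L'_\sigma+cL'$. Then (c) applies to $X(L'')$. The map $X(L'')\to X(L')$ is unramified in codimension one, and hence over the regular part of $X(L')$. By (b) it corresponds there to the characteristic subgroup $c(L'/L'_\sigma)$ of the fundamental group. So every automorphism of $X(L')$ lifts over the regular part. The lift extends to the Stein manifold $X(L'')$ across the remaining set of codimension at least two.

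Put
$$
\hat E:=Q_1\times\dots\times Q_k\times X(L''),\qquad \hat D':=P_1\times\dots\times P_k\times X(cL_0).
$$
Let $\Gamma$ be the finite group of all lifts to $\hat E$ of the elements of $G/N$. Then $\hat M=\hat E/\Gamma$. Since $cL_0\subset L''$, there is an elementary map $h_0:X(cL_0)\to X(L'')$. Let $h:=h_1\times\dots\times h_k\times h_0$, and let $\varphi:\hat D'\to\hat D$ be the natural elementary map. We have $\hat f\circ\varphi=\pi\circ h$. This proves the theorem for pseudoconvex $D$, with (i) corresponding to $k=0$.
\smallskip

{\it Step 5. Returning to $D$.}
Put $D':=\varphi^{-1}(D)$ and $E:=\pi^{-1}(M)$. The set $D'$ is a Reinhardt domain, because $\log D$ is connected, and $D'=h^{-1}(E)$. It remains to show that the domain $E=h(D')$ is Reinhardt. It is invariant under rotations of the last factor, since $h_0$ is elementary.

Let $U\subset D_1$ be the preimage of $D$, and fix $j\ge1$. A {\it $j$-slice} of a subset of a product is obtained by fixing all the components except the $j$th. We claim that every $j$-slice of $U$ is $\emptyset$, $P_j$ or $P_j\setminus\{0\}$. The $j$-slices of $E$ are then $\emptyset$, $Q_j$ or $Q_j\setminus\{0\}$, and the theorem follows.

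The relative boundary of a slice of $U$ is closed, nowhere dense and invariant under rotations. Its components are therefore circles and possibly the origin. If the claim fails, a circle occurs. Let $\Sigma_0\subset Z_j$ be a component of its preimage. Then $\Sigma_0$ is a component of the boundary of a $j$-slice of the $G$-invariant set $p^{-1}(U)$.

If $g\in G$ takes $Z_j$ to $Z_i$, let $a_g:Z_j\to P_i$ be the induced isomorphism followed by $p_i$. This isomorphism takes $\Sigma_0$ to a component of the boundary of an $i$-slice, so $a_g(\Sigma_0)$ is a circle centered at $0$.

Let $G_j\subset\Aut(Z_j)$ be the group induced by the elements of $G$ that preserve the factor $Z_j$. Put $Q:=Z_j/G_j$, and let $\Sigma\subset Q$ be the image of $\Sigma_0$. Each $a_g$ is the quotient map by a subgroup of $G_j$. Hence there are proper maps $q_g:P_i\to Q$ with
\begin{equation}\label{qa}
q_g\circ a_g=q_{\mathrm{id}}\circ p_j ,
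\end{equation}
and $q_g^{-1}(\Sigma)=a_g(G_j\Sigma_0)$ is a finite union of circles centered at $0$.

Let $B$ be the image under $q_{\mathrm{id}}$ of the outermost annulus of $P_j\setminus q_{\mathrm{id}}^{-1}(\Sigma)$. It is a component of $Q\setminus\Sigma$. It has two ends, since one end of the annulus approaches $\Sigma$ and the other leaves every compact subset of $Q$. Therefore $q_g$ is a monomial on each component of $q_g^{-1}(B)$. By (\ref{qa}), $\log a_g$ is an affine function of $\log p_j$ for every $g$. This is impossible because $V_j$ is exceptional.\qed

\noindent{\bf Proof of Corollary \ref{cor1}.}
Here $s=n$, and our normalization of the $h_j$ gives $0=h(0)\in E$. The orbit of $0$ under $\Aut(E)$ is a product of balls \cite{Su}. The finite group $\Gamma$ acts on it by isometries of the Bergman metric and so has a fixed point. After conjugation $\Gamma$ fixes $0$, and it is then linear by Cartan's theorem. If $E/\Gamma$ is smooth at the image of $0$, the Chevalley--Shephard--Todd theorem shows that $\Gamma$ is generated by complex reflections and that $\theta$ identifies $E/\Gamma$ with $\theta(E)$.\qed

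\noindent{\bf Proof of Corollary \ref{cor2}.}
Here $s=k=0$ and $E=T_{\log D}/2\pi iL''$. All automorphisms of a bounded Reinhardt domain avoiding the coordinate hyperplanes are elementary \cite{Kr1}. So the lifts of the elements of $\Gamma$ to $T_{\log D}$ form an affine group with quotient map $f\circ\exp$. This group contains $2\pi iL''$ with finite index. It also contains $2\pi i\ZZ^n$, because these translations preserve $f\circ\exp$.\qed

\noindent{\bf Proof of Theorem \ref{tube}.}
We apply Step 3 to $D_1:=D$. All one-dimensional factors now play the role of $V_1,\dots,V_k$, and $T_{\Omega_0}$ plays that of $X(L_0)$. By Proposition \ref{entire} the matrices $F_0'$ are single-valued, so again $H_0\subset N_0$. The image of $\lambda$ is a finite group of translations and is therefore trivial. Hence (\ref{ZN}) becomes $Z/N=\Delta^k\times T_{\Omega_0}$, and the $h_j$ are finite Blaschke products. This proves the first assertion.

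Now let $k=0$, and let $R$ be any correspondence from $D$ to a tube as in the statement. By Proposition \ref{entire}, continuation of a branch $F$ along a loop gives $F+c$ with $c$ constant. There are finitely many branches, so $c=0$, and $R$ is the graph of a holomorphic map. By Proposition \ref{split} the same argument applies to the inverse correspondence.\qed

\section{Homogeneous Case}\label{homog}

Theorem \ref{hom} follows from the next proposition. For its first assertion, apply the proposition to the components of $\{f(z)=f(z')\}$ and to their inverses. They are graphs of automorphisms, and these automorphisms form a finite group acting transitively on the fibers of $f$. For the second assertion, apply it to the inverse of the map.

\begin{proposition}\sl
Let $D,\tilde D$ be bounded homogeneous domains, and assume that $\Delta$ is not a direct factor of $D$. Then every correspondence $R\subset D\times\tilde D$ is the graph of a holomorphic map $D\to\tilde D$.
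\end{proposition}

\pf By \cite{VGP} both domains can be realized as homogeneous Siegel domains. Thus
$$
D=\{z=(u,\zeta)\in\CC^{n-m}\times\CC^m:\ \rho(z):=\re\zeta-\mathcal H(u,u)\in\Omega\}.
$$
Here $\Omega\subset\RR^m$ is an open convex cone containing no lines, and $\mathcal H$ is a Hermitian map, linear in the first argument, with $\mathcal H(u,u)\in\overline\Omega\setminus\{0\}$ for $u\ne0$. These realizations are convex, and their Bergman kernels $\mathcal K$, $\tilde{\mathcal K}$ are rational \cite{G}.

We first show that the branches $F^1,\dots,F^d$ of $R$ at a generic point are algebraic. As in (\ref{bell}), the sum $\sum_l\det(F^l)'(z)\,\tilde{\mathcal K}(F^l(z),w)$ is rational in $z$ for every $w$ in an open set. For distinct points $y_l$, the functions $\tilde{\mathcal K}(y_l,\cdot)$ and their first derivatives in $y_l$ are linearly independent. So we can choose $d(n+1)$ points $w_i$ such that the rational map
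$$
(c_l,y_l)_l\mapsto\Bigl(\sum_lc_l\,\tilde{\mathcal K}(y_l,w_i)\Bigr)_i
$$
is locally invertible at $(\det(F^l)'(z),F^l(z))_l$. Its local inverse is algebraic, and hence so are the $F^l$. They are continuations of one germ $F$. Let $A\subset\CC^n$ be an algebraic hypersurface outside which $F$ continues as a locally biholomorphic map.

Let $\tilde X$ be an affine holomorphic vector field whose real flow preserves $\tilde D$, and put $X=(X^u,X^\zeta):=F^*\tilde X$. We claim that $X$ is single-valued.

Let $\nu$ be a normal at $x\in\partial\Omega$. The quadric $\rho^{-1}(x)\subset\partial D$ is a generic submanifold, so it is not contained in $A$. The proof of Lemma \ref{bdry} shows that near a point of $\rho^{-1}(x)\setminus A$ a branch of $R$ takes the germ of $D$ onto that of $\tilde D$. Hence the real flow of $X$ preserves $\overline D$ there. The function $\nu\rho$ attains its maximum over $\overline D$ on the quadric. Therefore $\re\psi(z,u)=0$ on it, where
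$$
\psi(z,u'):=\nu X^\zeta(z)-2\nu\mathcal H(X^u(z),u').
$$
Complexifying, we obtain the identity of germs
\begin{equation}\label{segre}
\psi(z,u')=-\overline{\psi(z',u)}\quad\text{on}\quad
\mathcal Q_x:=\{(z,z'):\ \zeta+\overline{\zeta'}-2\mathcal H(u,u')=2x\}.
\end{equation}
The set $\mathcal Q_x$ is a complex manifold in the variables $(z,\overline{z'})$. Its projections $\mathrm{pr}_1$, $\mathrm{pr}_2$ are trivial bundles with affine fibers.

Let $S$ be a component of $A$. Let $K$ be the space of real rows $\nu$ for which all continuations of $\nu X^\zeta$ and $\nu\mathcal H(X^u,\cdot)$ extend holomorphically across generic points of $S$. Suppose that $K\ne(\RR^m)^*$, and let $\nu\notin K$ be a normal at $x$.

After a small perturbation, any path in $\CC^n\setminus A$ lifts under $\mathrm{pr}_1$ to a path avoiding $\mathrm{pr}_2^{-1}(A)$, and (\ref{segre}) continues along the lift. The right-hand side of (\ref{segre}) has no singularities outside $\mathrm{pr}_2^{-1}(A)$, and $\psi$ is affine in $\overline{u'}$. Since $\nu\notin K$, it follows that $\mathrm{pr}_1^{-1}(S)=\mathrm{pr}_2^{-1}(S_x)$ for a component $S_x$ of $A$. Consequently
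\begin{equation}\label{union}
S=\bigcup_{z'\in S_x}\bigl\{(u,\zeta):\ \zeta=2x-\overline{\zeta'}+2\mathcal H(u,u')\bigr\}.
\end{equation}
In particular $S$ projects onto the $u$-space, and by symmetry so does $S_x$.

The group $\Sigma$ of real translations in $\zeta$ preserving $S$ is therefore a proper closed subgroup of $\RR^m$. By (\ref{union}), $S_x$ determines $x$ modulo $\frac12\Sigma$. Lemma \ref{convex} shows that a half-line, defined by a form $\alpha$, splits off from $\Omega$, and that $S$ is invariant under $(\ker\alpha)\otimes\CC$. By (\ref{union}) again, for every $z'\in S_x$ the hypersurface $S$ contains, and hence equals, the hyperplane
$$
\alpha\zeta=\alpha(2x-\overline{\zeta'})+2\alpha\mathcal H(u,u').
$$
So $\alpha\mathcal H(\cdot,u')$ does not depend on $u'$, that is, $\alpha\mathcal H=0$. But then a half-plane is a direct factor of $D$, contrary to our assumption.

Thus $K=(\RR^m)^*$ for every $S$. Since $\mathcal H$ is non-degenerate, $X$ continues along all paths outside a set of codimension two. The claim follows.

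If $F$ and $F_*$ are two branches at the same point, the germ $F_*\circ F^{-1}$ therefore preserves all the fields $\tilde X$ and their complex linear combinations. In the coordinates of $\tilde D$ these fields include $ib\,\partial_\zeta$ with $b$ real, $c\,\partial_u+2\tilde{\mathcal H}(u,c)\partial_\zeta$, and $u\partial_u+2\zeta\partial_\zeta$. The first two families span all constant fields over $\CC$, so $F_*\circ F^{-1}$ is a translation. It preserves the last field and is thus the identity. Hence $R$ has one sheet over $D$.\qed

\begin{thebibliography}{VGP}\small

\bibitem[A]{A} H. Alexander, Proper holomorphic mappings in $\CC^n$, {\it Indiana Univ. Math. J.} 26 (1977), 137--146.

\bibitem[Ba]{Ba} D. Barrett, Holomorphic equivalence and proper mapping of bounded Reinhardt domains not containing the origin, {\it Comment. Math. Helv.} 59 (1984), 550--564.

\bibitem[BB]{BB} E. Bedford and S. Bell, Boundary behavior of proper holomorphic correspondences, {\it Math. Ann.} 272 (1985), 505--518.

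\bibitem[BD]{BD} E. Bedford and J. Dadok, Proper holomorphic mappings and real reflection groups, {\it J. Reine Angew. Math.} 361 (1985), 162--173.

\bibitem[Be]{Be} S. Bell, The Bergman kernel function and proper holomorphic mappings, {\it Trans. Amer. Math. Soc.} 270 (1982), 685--691.

\bibitem[Bt]{Bt} F. Berteloot, Holomorphic vector fields and proper holomorphic self-maps of Reinhardt domains, {\it Ark. Mat.} 36 (1998), 241--254.

\bibitem[BJ]{BJ} G. Bharali and J. Janardhanan, Proper holomorphic maps between bounded symmetric domains revisited, {\it Pacific J. Math.} 271 (2014), 1--24.

\bibitem[F]{F} W. Fulton, {\it Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[GS]{GS} C. Giannotti and A. Spiro, On the singular loci and the images of proper holomorphic maps from pseudoellipsoids, arXiv:1403.0266.

\bibitem[G]{G} S. G. Gindikin, Analysis in homogeneous domains, {\it Russian Math. Surveys} 19:4 (1964), 1--89.

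\bibitem[IK]{IK} A. V. Isaev and N. G. Kruzhilin, Proper holomorphic maps between Reinhardt domains in $\CC^2$, {\it Michigan Math. J.} 54 (2006), 33--63.

\bibitem[JP]{JP} M. Jarnicki and P. Pflug, {\it First Steps in Several Complex Variables: Reinhardt Domains}, European Mathematical Society, 2008.

\bibitem[KS]{KS} J. Kajiwara and E. Sakai, Generalization of Levi--Oka's theorem concerning meromorphic functions, {\it Nagoya Math. J.} 29 (1967), 75--84.

\bibitem[Kr1]{Kr1} N. G. Kruzhilin, Holomorphic automorphisms of hyperbolic Reinhardt domains, {\it Math. USSR-Izv.} 32 (1989), 15--38.

\bibitem[Kr2]{Kr2} N. G. Kruzhilin, Proper holomorphic maps of bounded two-dimensional Reinhardt domains. I, {\it Izv. Math.} 85 (2021), 388--406.

\bibitem[M]{M} M. Meschiari, Proper holomorphic maps on an irreducible bounded symmetric domain of classical type, {\it Rend. Circ. Mat. Palermo} 37 (1988), 18--34.

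\bibitem[R]{R} W. Rudin, Proper holomorphic maps and finite reflection groups, {\it Indiana Univ. Math. J.} 31 (1982), 701--720.

\bibitem[Sh]{Sh} S. Shimizu, Automorphisms of bounded Reinhardt domains, {\it Japan. J. Math.} 15 (1989), 385--414.

\bibitem[Su]{Su} T. Sunada, Holomorphic equivalence problem for bounded Reinhardt domains, {\it Math. Ann.} 235 (1978), 111--128.

\bibitem[T]{T} A. E. Tumanov, Finite-dimensionality of the group of CR automorphisms of a standard CR manifold, and proper holomorphic mappings of Siegel domains, {\it Math. USSR-Izv.} 32 (1989), 655--662.

\bibitem[VGP]{VGP} E. B. Vinberg, S. G. Gindikin and I. I. Piatetski-Shapiro, Classification and canonical realization of complex bounded homogeneous domains, {\it Trans. Moscow Math. Soc.} 12 (1963), 404--437.

\bibitem[W]{W} S. M. Webster, On the mapping problem for algebraic real hypersurfaces, {\it Invent. Math.} 43 (1977), 53--68.

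\bibitem[Z]{Z} W. Zwonek, On hyperbolicity of pseudoconvex Reinhardt domains, {\it Arch. Math.} 72 (1999), 304--314.

\end{thebibliography}
\end{document}
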